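\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{enumerate}

\title{Unions of lines in $F^n$ by random slicing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\bL}{\mathbf{L}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\E}{\mathbb{E}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\begin{abstract}
R.~Oberlin proved that any $q^{2(d-1)+\beta}$ lines in a vector space over the field with $q$ elements cover at least a constant times $q^{d+\beta}$ points, where $0\le\beta\le 1$. We give a proof that consists of one variance computation on a random affine slice. It uses no induction and yields the absolute constant $1/4$. The same idea gives short proofs of Oberlin's estimates for $k$-planes.
\end{abstract}

\maketitle

\section{Introduction}

How few points can be covered by a given number of lines, if nothing is assumed about their arrangement? D.~Oberlin conjectured that a family of lines in $\mathbb{R}^n$ of Hausdorff dimension $2(d-1)+\beta$, with $d\ge1$ an integer and $0\le\beta\le1$, has a union of dimension at least $d+\beta$. R.~Oberlin \cite{oberlin} recorded this conjecture and proved its analog over finite fields. The conjecture itself was later settled by Zahl \cite{zahl}, whose result was extended to $k$-planes by Gan \cite{gan}.

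Our purpose is to give a very short proof of the finite-field theorem \cite[Theorem 1.2]{oberlin}. Throughout, $F$ is a finite field with $q$ elements, and a $k$-plane is a $k$-dimensional affine subspace of $F^n$.

\begin{theorem}\label{linethm}
Let $d\ge 1$ be an integer and let $0\le\beta\le1$. If $\bL$ is a set of at least $q^{2(d-1)+\beta}$ lines in $F^n$, then
\begin{equation}\label{linebound}
\Bigl|\bigcup_{L\in\bL}L\Bigr|\ \ge\ \tfrac14\, q^{d+\beta}.
\end{equation}
\end{theorem}

In \cite{oberlin} the constant is unspecified and may depend on $d$. The lines lying in $\lceil q^\beta\rceil$ parallel $d$-planes show that the exponent cannot be raised.

The original proof is an induction on $d$ that combines a greedy selection of planes containing many lines, a popularity argument, and Wolff's hairbrush \cite{wolff}. Zahl's Euclidean proof rests on the multilinear Kakeya inequality and induction on scales. Here we intersect the union with the solution set of $d$ random affine equations and compute the variance of the number of points that remain. The only fact needed about the lines is that two of them share at most one point.

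The closest precedent is the incidence bound of Haemers \cite[Theorem 5.1]{haemers}; see also Vinh \cite{vinh} and Lund and Saraf \cite{ls}. For the union $\bP$ of a set $\bL$ of lines in $F^n$, it shows that $|\bP|$ is at least a constant times $\min(q^n,q^{3-n}|\bL|)$. Up to the constant this is \eqref{linebound} when $n=d+1$, and Lund, Saraf and Wolf \cite{lsw} use it in this way in $F^3$. For larger $n$ it falls short by a factor $q^{n-d-1}$. The incidence bound can itself be proved by a second moment computation \cite{mp,lz}, and variance estimates on random planes are standard in the theory of linear hashing (see \cite{lund} for a recent instance). What we add is the observation that the loss disappears if one takes the variance over planes of codimension $d$, rather than over lines, and controls the lines inside each such plane by counting pairs of points.

A small variation handles $k$-planes \cite[Theorem 1.6]{oberlin}, again without induction and with the same constant.

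\begin{theorem}\label{planethm}
Let $d\ge k\ge1$ be integers and let $0\le\beta\le1$. If $\bL$ is a set of at least $q^{(k+1)(d-k)+\beta}$ $k$-planes in $F^n$, then
\[
\Bigl|\bigcup_{L\in\bL}L\Bigr|\ \ge\ \tfrac14\, q^{d+\beta}.
\]
\end{theorem}

In \cite{oberlin} this estimate is proved together with a more general one \cite[Theorem 1.7]{oberlin}, which we obtain afterwards as a consequence. We write $A\gtrsim B$ if $A\ge cB$ for some $c>0$ depending only on $d$.

\begin{theorem}\label{shadowthm}
Let $d\ge k>j\ge0$ be integers and let $0\le\beta\le j+1$. If $\bL$ is a set of at least $q^{(k+1)(d-k)+\beta}$ $k$-planes in $F^n$, then the number of $j$-planes lying in some member of $\bL$ is $\gtrsim q^{(j+1)(d-j)+\beta}$.
\end{theorem}

We do not treat the refinements in \cite{oberlin} that concern the $d$-plane Wolff axiom and quasi-extremizers.

Section \ref{prelim} introduces the random slice, and Section \ref{lines} completes the proof of Theorem \ref{linethm}. Theorems \ref{planethm} and \ref{shadowthm} are proved in Section \ref{planes}, which is not needed for Theorem \ref{linethm}.

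\section{Preliminaries}\label{prelim}

The idea is as follows. If a set has far fewer than $q^{d+1}$ points, then a typical slice of codimension $d$ contains far fewer than $q$ of them. A slice in which a whole line survives is therefore far from the mean, and the variance limits how often this can happen.

Fix an integer $r\ge1$. Choose an $r\times n$ matrix $A$ over $F$ and a vector $b\in F^r$ uniformly and independently at random, and put
\[
Z=\{x\in F^n: Ax+b=0\}.
\]
We allow $Z$ to be empty or to have codimension less than $r$. The next lemma is the familiar pairwise independence of affine hash functions (cf.\ \cite{cw}).

\begin{lemma}\label{slice}
The random set $Z$ has the following properties.
\begin{enumerate}[(a)]
\item Each $j$-plane is contained in $Z$ with probability $q^{-(j+1)r}$.
\item For $\bP\subset F^n$, the variable $X=|\bP\cap Z|$ has mean $\mu=q^{-r}|\bP|$, and $\E(X-\mu)^2\le\mu$.
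\end{enumerate}
\end{lemma}

\begin{proof}
A $j$-plane lies in $Z$ exactly when $Ax+b$ vanishes at $j+1$ fixed affinely independent points of the plane. An affine map can take arbitrary values at such points, so this imposes $(j+1)r$ independent linear conditions on $(A,b)$. That proves (a). By the cases $j=0$ and $j=1$, the events $x\in Z$ have probability $q^{-r}$ and are pairwise independent. Hence $X$ has mean $\mu$ and variance $(1-q^{-r})\mu$.
\end{proof}

\section{Unions of lines}\label{lines}

It costs nothing to allow lines that are only partly covered, as is also done in \cite[Proposition 3.1]{oberlin}.

\begin{proposition}\label{lineprop}
Let $d\ge1$ be an integer and let $t\ge2$. If $\bL$ is a set of lines in $F^n$, each containing at least $t$ points of a set $\bP\subset F^n$, then
\[
|\bP|\ \ge\ \tfrac14\min\bigl(t\,q^{d},\ t^2q^{-d}|\bL|\bigr).
\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{linethm} assuming Proposition \ref{lineprop}]
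Let $\bP$ be the union of the lines and take $t=q$. Both $q^{d+1}$ and $q^{2-d}|\bL|$ are at least $q^{d+\beta}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{lineprop}]
Take $r=d$, let $X$ and $\mu$ be as in Lemma \ref{slice}, and let $Y$ be the number of lines of $\bL$ contained in $Z$. If $\mu\ge t/4$ then $|\bP|\ge\frac14tq^d$, so assume $\mu<t/4$. We claim that, for every outcome,
\begin{equation}\label{pointwise}
t^2\,Y\ \le\ 4(X-\mu)^2.
\end{equation}
This is clear if $Y=0$. If $Y\ge1$ then $X\ge t>4\mu$, so $X\le\frac43(X-\mu)$. Each of the $Y$ lines contains at least $t(t-1)\ge t^2/2$ ordered pairs of distinct points of $\bP\cap Z$, and no such pair lies on two lines. Thus $t^2Y\le 2X^2\le\frac{32}{9}(X-\mu)^2$, which proves \eqref{pointwise}.

Taking expectations in \eqref{pointwise} and using Lemma \ref{slice}, we get
\[
t^2q^{-2d}|\bL|\ \le\ 4\mu\ =\ 4q^{-d}|\bP|. \qedhere
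\]
\end{proof}

\section{Unions of planes}\label{planes}

When $k>1$, a pair of points no longer determines a $k$-plane. We replace the count of pairs by the observation that a plane which survives the slicing is usually the only survivor. Isolating one object by random linear equations is an idea of Valiant and Vazirani \cite{vv}.

\begin{proposition}\label{planeprop}
Let $d\ge k\ge1$ be integers, let $w>0$, and let $2/q\le\lambda\le1$. If $\bL$ is a set of at least $w\,q^{(k+1)(d-k)}$ $k$-planes in $F^n$, each containing at least $\lambda q^k$ points of a set $\bP\subset F^n$, then
\[
|\bP|\ \ge\ \tfrac14\,q^d\min\bigl(\lambda q,\ \lambda^2w\bigr).
\]
\end{proposition}

Theorem \ref{planethm} is the case $\lambda=1$, $w=q^\beta$.

\begin{proof}
Take $r=d-k+1$ and let $X$ and $\mu$ be as in Lemma \ref{slice}. Put $t=\lambda q^k$ and $\varepsilon=\mu/t=|\bP|/(\lambda q^{d+1})$. We may assume $\varepsilon<1/4$, since otherwise there is nothing to prove.

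Fix $L\in\bL$ and condition on $L\subset Z$. A point $x\notin L$ spans a $(k+1)$-plane with $L$, so by Lemma \ref{slice}(a) it lies in $Z$ with conditional probability $q^{-r}$. The conditional mean of $|(\bP\setminus L)\cap Z|$ is therefore at most $\mu$. Any other member of $\bL$ meets $L$ in at most $q^{k-1}\le t/2$ points, and so contains at least $t/2$ points of $\bP\setminus L$. By Markov's inequality, the conditional probability that $Z$ contains a second member of $\bL$ is at most $2\varepsilon$.

Consequently the event that $L$ is the only member of $\bL$ inside $Z$ has probability at least $(1-2\varepsilon)q^{-(k+1)r}$. These events are disjoint as $L$ varies, and each of them forces $X\ge t$. By Chebyshev's inequality,
\[
(1-2\varepsilon)\,q^{-(k+1)r}|\bL|\ \le\ \Pr(X\ge t)\ \le\ \frac{\mu}{(1-\varepsilon)^2t^2}.
\]
Since $q^{-(k+1)r}|\bL|\ge wq^{-k-1}$ and $|\bP|=q^{d-k+1}\mu$, this gives
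\begin{equation}\label{precise}
|\bP|\ \ge\ (1-2\varepsilon)(1-\varepsilon)^2\,\lambda^2w\,q^d .
\end{equation}
Finally, $(1-2\varepsilon)(1-\varepsilon)^2\ge 9/32>1/4$.
\end{proof}

Inequality \eqref{precise} also shows that the constant $1/4$ in Theorems \ref{linethm} and \ref{planethm} can be replaced by $1-4q^{\beta-1}$. Indeed, we may assume that $q^{\beta-1}<1/4$ and $|\bP|<q^{d+\beta}$. Then $\varepsilon<q^{\beta-1}$, and $(1-2\varepsilon)(1-\varepsilon)^2\ge1-4\varepsilon$. For fixed $\beta<1$, the example of parallel $d$-planes is thus asymptotically optimal as $q\to\infty$.

Theorem \ref{shadowthm} is the case $w=q^\beta$ of our last proposition. Its proof inducts on the planes through a point, as in Keevash's proof of Lov\'asz's form of the Kruskal--Katona theorem \cite{keevash} and its vector space version due to Chowdhury and Patk\'os \cite{cp}.

\begin{proposition}\label{shadowprop}
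Let $d\ge k>j\ge0$ be integers and let $w>0$. Let $\bL$ be a set of at least $w\,q^{(k+1)(d-k)}$ $k$-planes in $F^n$, and let $\bP$ be the set of $j$-planes lying in some member of $\bL$. Then
\[
|\bP|\ \gtrsim\ q^{(j+1)(d-j)}\min\bigl(q^{j+1},\,w\bigr).
\]
\end{proposition}

\begin{proof}
We induct on $j$. The case $j=0$ is Proposition \ref{planeprop} with $\lambda=1$, so let $j\ge1$. If $q\le3$, the right side is bounded in terms of $d$ and $\bP$ is nonempty, so we may assume $q\ge4$. Write $u=d-k$ and $v=d-j$. For $x\in F^n$, let $\bL_x$ and $\bP_x$ consist of the members of $\bL$ and $\bP$ that contain $x$. We first show that
\begin{equation}\label{link}
|\bP_x|\ \gtrsim\ q^{jv}\min\bigl(q^j,\ q^{-ku}|\bL_x|\bigr).
\end{equation}

We may suppose that $\bL_x$ is nonempty and, after a translation, that $x=0$. A random linear functional vanishes on a given member of $\bL_x$ with probability $q^{-k}\le1/2$. So some functional $\phi$ is not identically zero on at least half of the members of $\bL_x$, and these members meet the hyperplane $\{\phi=1\}$ in $(k-1)$-planes. Each such member is the linear span of its intersection with $\{\phi=1\}$, so the $(k-1)$-planes are distinct. Moreover, distinct $(j-1)$-planes inside them span distinct members of $\bP_x$. Now \eqref{link} follows from the induction hypothesis, applied with $(d-1,k-1,j-1)$ in place of $(d,k,j)$ and with $\frac12q^{-ku}|\bL_x|$ in place of $w$.

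Let $H=\{x:|\bL_x|\ge q^{ku+j}\}$. Summing \eqref{link} over $x$ and using $\sum_x|\bP_x|=q^j|\bP|$, we obtain
\begin{equation}\label{summed}
|\bP|\ \gtrsim\ q^{jv}|H|+q^{jv-ku-j}\sum_{L\in\bL}|L\setminus H|.
\end{equation}

\medskip
\noindent\textbf{Case 1: at least half of the planes $L\in\bL$ have $|L\cap H|\ge q^k/2$.}
Proposition \ref{planeprop} with $\lambda=1/2$ gives $|H|\gtrsim q^d\min(q,w)$. Since $d=v+j$, the first term of \eqref{summed} is $\gtrsim q^{(j+1)v}\min(q^{j+1},q^jw)$, which suffices.

\medskip
\noindent\textbf{Case 2: at least half of the planes $L\in\bL$ have $|L\setminus H|\ge q^k/2$.}
The sum in \eqref{summed} is then at least $\frac14q^k|\bL|\ge\frac14w\,q^{k+(k+1)u}$. Since $k+u-j=v$, the second term of \eqref{summed} is $\gtrsim q^{(j+1)v}w$, which again suffices.
\end{proof}

\end{document}
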